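# Coupling Gradient Steps with Cutting Planes: Sharp Rates beyond Mirror Descent

Claude

*Autonomous unpublished manuscript*

**Abstract**

The linear-coupling theorem of Allen-Zhu and Orecchia minimizes an $L$-smooth convex function to error $4\Theta L/T^2$ in $T$ steps, where $\Theta$ measures a strongly convex regularizer. We replace its mirror steps by cutting-plane steps. The resulting bound holds for every norm and compact convex set. It is never worse by more than a constant factor, and it can be better by a factor of order $T$.

Using a dimension-free volumetric barrier and a new smoothing of the maximum, we then determine the deterministic minimax error over the $\ell_p$ ball for gradients that are Hölder continuous in $\ell_q$. The bounds match up to universal constants for all $p$ and $q$, all Hölder exponents, and all $T$ up to the dimension. This removes the logarithmic gaps from the recent solutions of Guzmán's 2015 open problem.

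## 1 Introduction

The speed of a first-order method depends on the set $Q\subseteq\mathbb R^n$ over which it minimizes and on the norm in which the objective is smooth. We study this dependence for compact convex $Q$ and convex $f$ satisfying

$$\|\nabla f(x)-\nabla f(y)\|_*\le L\|x-y\|^\nu,\qquad \nu\in[0,1].\tag{1.1}$$

The case $\nu=1$ is $L$-smoothness. Let $E_T$ be the best worst-case error $f(\hat x)-\min_Qf$ of a deterministic method that asks for $T$ pairs $(f(x),\nabla f(x))$ and outputs $\hat x\in Q$. Our upper bounds use $f$ only on $Q$. Our lower bounds use functions defined on $\mathbb R^n$ and allow queries anywhere.

We write $B_p$ for the unit $\ell_p$ ball in $\mathbb R^n$ and $p^*$ for the conjugate exponent. The letters $c,C$ denote positive universal constants.

### 1.1 Understanding the Known Rates

**Regularizers.** Allen-Zhu and Orecchia [1, Theorem 4.1] couple gradient and mirror steps to obtain error $4\Theta L/T^2$ in any norm, recovering a theorem of Nesterov [15]. Here $\Theta$ bounds the Bregman divergence $V_{x_0}(x^*)$ of a 1-strongly convex function. For unconstrained Euclidean problems, the constant can be halved [7].

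**Beyond regularizers.** Guzmán [5] asked for the true rate when $Q=B_p$ and the norm is $\ell_q$. The exponent was found in 2026.

- For nonsmooth objectives, Bullins et al. [3] bounded the error through the sequential fat-shattering dimension, and Martínez-Rubio and Guzmán [13] gave efficient methods.
- Martínez-Rubio et al. [12] treated $\nu>0$, up to factors polylogarithmic in $n$ and $T$.
- For $(p,q,\nu)=(1,2,1)$ and $n>T$, Loginov et al. [11] placed $E_T$ between $cL/T^3$ and $CL\ln(2T)\ln(2n)/T^3$.

In this line of work, the improved rates were obtained without logarithms only for quadratic objectives [11, 16]. The standard lower bounds, due to Guzmán and Nemirovski [6], also lose a logarithm in some geometries, including the cube.

### 1.2 The Guiding Question

In linear coupling, the regularizer serves to limit how often the dual iterate has to move far. Strong convexity is only one way to enforce such a limit.

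*What does coupling achieve when the dual iterate is chosen as well as possible?*

### 1.3 Sharp Rates via Cutting Planes

Section 2 defines the *cutting radius* $\rho_k$ of $Q$. It is the smallest depth for which $k$ cuts of that depth, made at well-chosen points, must exhaust $Q$. Put $\bar\rho_T=\max_{k\le T}(k/T)^2\rho_k$. Let $R_T$ be the analogue of $E_T$ for 1-Lipschitz convex functions on $\mathbb R^n$, with adversarially chosen subgradients. For every set and norm we prove

$$\frac{L\,R_T^{1+\nu}}{72\,T^\nu}\ \le\ E_T\ \le\ \frac{C\,L\,\bar\rho_T^{\,1+\nu}}{T^\nu}.\tag{1.2}$$

Since $\bar\rho_T^{\,2}\le2\Theta/T$, this contains the rate of [1] up to a constant.

For $Q=B_p$ with the $\ell_q$ norm, the two sides match. For $T\le n$ define

$$\Gamma_T=n^{(\frac1q-\frac1p)_+}\,T^{-\alpha}\sqrt{b_T},\qquad \alpha=\Big(\frac1p-\frac1q\Big)_++\frac1{\max\{q,2\}},\qquad b_T=\min\Big\{p^*,q^*,T,\ln\frac{en}T\Big\}.\tag{1.3}$$

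Our main result, Theorem 5.4, states that **$E_T$ equals $L\Gamma_T^{1+\nu}/T^\nu$ up to universal constants, for all $p,q\in[1,\infty]$, $\nu\in[0,1]$ and $T\le n$.** It also covers $T>n$, up to the constant in an exponential rate. Some cases, such as $p=q=2$, are classical. The table lists others, for $L=\nu=1$, $T\le n$ and fixed $p,q$.

| Geometry | Earlier bounds | Exact order |
|---|---|---|
| $p=1,\ q=2$ | $O(T^{-2})$ [1]; $O(T^{-3}\ln T\ln n)$ [11] | $T^{-3}$ |
| $p<2\le q$ | polylogarithmic gap [12] | $T^{-1-2/p}$ |
| $p<q<2$ | polylogarithmic gap [12] | $T^{-2-2/p+2/q}$ |
| $p=q=1$ | $O(T^{-2}\ln n)$ [1, 15] | $T^{-2}\min\{T,\ln(en/T)\}$ |
| $p=q=\infty$ | lower bound loses a logarithm [6] | $T^{-1}$ |

These results count oracle queries. The constants are large and, unlike [11, 12], we make no claim about running time.

**Thought Experiment.** Take $Q=B_1$ with the Euclidean norm. A minimizer has at most $T$ coordinates larger than $1/T$ in absolute value, and the rest have Euclidean norm at most $T^{-1/2}$. If the large coordinates were known, we could run a cutting-plane method on them and mirror descent on the rest. This suggests $\rho_T\approx1/T$, and hence error $L/T^3$.

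**From the Experiment to a Proof.** Guessing the large coordinates costs a factor $\ln n$. Instead, we give each coordinate a width and let a maximization inside the potential function choose the widths. The potential remains convex, and wide coordinates are paid for by the regularizer.

**Roadmap.** Section 2 describes the two kinds of steps, and Section 3 couples them. Section 4 constructs the cutting strategy. Section 5 proves the lower bounds and the main theorem. Section 6 returns to arbitrary geometries.

## 2 Key Lemmas of Gradient and Cutting Steps

### 2.1 Gradient Steps

Write $\ell_x(u)=f(x)+\langle\nabla f(x),u-x\rangle$. Our method uses only the following consequence of convexity and (1.1):

$$\ell_x(u)\le f(u)\le\ell_x(u)+L\|u-x\|^{1+\nu}\qquad(x,u\in Q).\tag{2.1}$$

With $\nu=0$ and $L=2$, this also holds for subgradients of 1-Lipschitz convex functions on $\mathbb R^n$.

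Let $y,z,u\in Q$ and $x=\tau z+(1-\tau)y$, where $\tau\in(0,1]$. Applying (2.1) at $\tau u+(1-\tau)y$ and at $y$ gives

$$f(\tau u+(1-\tau)y)\le\tau\ell_x(u)+(1-\tau)f(y)+L(\tau\|u-z\|)^{1+\nu}.\tag{2.2}$$

### 2.2 Cutting Steps

**Definition 2.1.** The *cutting game of depth $r>0$* starts from $K_0=Q$. In round $t$ the player names $z_t\in Q$, the adversary names $a_t$ with $\|a_t\|_*\le1$, and

$$K_t=\{u\in K_{t-1}:\langle a_t,z_t-u\rangle\ge r\}.$$

Let $N(r)$ be the least $N$ for which the player can force $K_{N+1}=\emptyset$. The *cutting radius* is $\rho_k=\inf\{r:N(r)<k\}$.

This is the feasibility problem with deep cuts. It is closely related to the max-regret game of [3] and to the chasing problems in [11, 13].

The function $N$ is nonincreasing, and $\rho_1=\min_{z\in Q}\max_{u\in Q}\|z-u\|$. The radii scale linearly with $Q$. If $\|\cdot\|\le\gamma\|\cdot\|'$, then the radii for the two norms satisfy $\rho_k\le\gamma\rho_k'$.

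**Lemma 2.2.**

*(a) If $w$ is continuous and 1-strongly convex on $Q$, and $\max_Qw-\min_Qw\le\Theta$, then $\rho_k\le\sqrt{2\Theta/k}$.*

*(b) If $Q\subseteq B_s$ and the norm is $\ell_s$, where $2\le s\le\infty$, then $\rho_k\le2k^{-1/s}$.*

*Proof.* (a) Play the minimizer of $w$ on the current set. A cut that leaves the set nonempty raises the minimum by at least $r^2/2$. Hence $N(r)\le2\Theta/r^2$.

(b) The case $s=\infty$ is trivial. Otherwise play the point $z$ of least norm in the current set. For any $u$ in that set, $\|(u+z)/2\|_s\ge\|z\|_s$. Clarkson's inequality then gives $\|u\|_s^s\ge\|z\|_s^s+2(\|u-z\|_s/2)^s$, so $N(r)\le(2/r)^s$. □

## 3 The Coupled Method for an Arbitrary Geometry

We first fix the depth $r$ and the coupling rate $\tau$. The procedure below is an accelerated level method in the sense of Lan [8]. Rejecting long dual moves is an idea of [11], and a level that follows the current upper bound is used in [12].

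**Algorithm 1** $\mathtt{Couple}(y,r,\tau)$

1. Set $\varepsilon\leftarrow2L\tau^\nu r^{1+\nu}$ and $U\leftarrow f(y)$. Start the game of depth $r$ with an optimal player. Let $z$ be its current move and $K$ the current set.
2. Query $x=\tau z+(1-\tau)y$. Let $S=\{u\in Q:\ell_x(u)\le U-\varepsilon\}$. If $S=\emptyset$, return $y$.
3. *Gradient step.* If some $u\in S$ has $\|u-z\|\le r$, set $y\leftarrow\tau u+(1-\tau)y$ and $U\leftarrow U-\tau\varepsilon/2$. Go to 2.
4. *Cutting step.* Otherwise choose $a$ with $\|a\|_*=1$ and $\langle a,z-u\rangle\ge r$ for all $u\in S$, and give it to the player. If now $K=\emptyset$, return $y$. If not, obtain the next move $z$ and go to 2.

The vector in step 4 exists because $S$ is convex and disjoint from the ball of radius $r$ about $z$.

**Lemma 3.1** (Coupling). *If the input $y\in Q$ has error at most $\Delta$, then $\mathtt{Couple}$ returns a point of $Q$ with error at most $\varepsilon$. It makes at most $N(r)+2+2\Delta/(\tau\varepsilon)$ queries. If $\tau=1$, at most $N(r)+2$ distinct points are queried.*

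*Proof.* Two invariants hold throughout:

$$f(y)\le U,\qquad K\supseteq\{u\in Q:f(u)\le U-\varepsilon\}.$$

By (2.2), a gradient step produces a point of value at most $\tau(U-\varepsilon)+(1-\tau)U+\tau\varepsilon/2$, which is the new $U$. This proves the first invariant. The second holds because $U$ never increases, the sublevel set lies in $S$, and a cut removes no point of $S$.

On return the sublevel set is empty, so $\min_Qf>U-\varepsilon\ge f(y)-\varepsilon$. Since $U\ge\min_Qf$, there are at most $2\Delta/(\tau\varepsilon)$ gradient steps. There are at most $N(r)+1$ other iterations, and one initial query. If $\tau=1$, then $x=z$, which changes only after a cut. □

Letting the parameters vary gives the upper bound in (1.2).

> **Theorem 3.2.** *For every norm and compact convex $Q$, there is a deterministic method that makes at most $T$ queries, all in $Q$, and has error at most $CL\bar\rho_T^{\,1+\nu}/T^\nu$ on every $f$ satisfying (2.1).*

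*Proof.* We may assume $Q$ is not a point, so $\bar\rho_T>0$. For $2^j\le T$ put

$$r_j=2\bar\rho_T(T/2^j)^2,\qquad\tau_j=2^{-j},\qquad\varepsilon_j=2L\tau_j^\nu r_j^{1+\nu}.$$

Then $r_j>\rho_{2^j}$, so $N(r_j)<2^j$. Also $\varepsilon_{j-1}\le32\varepsilon_j$.

Query a point $z$ attaining $\rho_1$, and let $y_0$ minimize $\ell_z$ on $Q$. By (2.1), its error is at most $L\rho_1^{1+\nu}\le\varepsilon_0$. For $j=1,\dots,J$, let $y_j=\mathtt{Couple}(y_{j-1},r_j,\tau_j)$. By Lemma 3.1, $y_j$ has error at most $\varepsilon_j$, and this call costs at most $66\cdot2^j$ queries.

Take the largest $J\ge0$ with $132\cdot2^J\le T$, or $J=0$ if there is none. The total cost is at most $T$. Since $T/2^J<264$, we have $\varepsilon_J\le CL\bar\rho_T^{\,1+\nu}/T^\nu$. □

In the setting of [1], apply the theorem to $\{u\in Q:V_{x_0}(u)\le\Theta\}$, which contains $x^*$. Lemma 2.2(a) then gives error $O(\Theta L/T^2)$. Unlike the method of [1], this requires knowing $\Theta$.

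## 4 A Dimension-Free Cutting Strategy

> **Theorem 4.1.** *Let $1\le p\le q\le2$ with $q>1$. For every compact convex $Q\subseteq B_p$ and every $k\ge1$, the cutting radius in the $\ell_q$ norm satisfies*
> $$\rho_k\le10\Big(\frac{800\,q^*}{k}\Big)^{\frac12+\frac1p-\frac1q}\le C\sqrt{q^*}\;k^{-\frac12-\frac1p+\frac1q}.$$

The potential below contains a volumetric barrier, following Vaidya [20]. Its cuts carry optimized weights, in the spirit of inscribed ellipsoids [19] and of Lee and Sidford [10]. Its regularizer is of Huber type, as in Ouyang's method for quadratics [16]. The new ingredient is the maximization over coordinate widths.

**Normalization.** Fix $\kappa\ge1$ and put $\theta=2/q-1\in[0,1)$. Dilate $Q$ by $\kappa^{1/p}$, so that $\sum_i|x_i|^p\le\kappa$ on $Q$, and play at depth $r=10\kappa^{\theta/2}$. With $g_j=a_j/r$ and $s_j(x)=\langle g_j,z_j-x\rangle$, we have

$$\|g_j\|_{q^*}^2\le\kappa^{-\theta}/100,\qquad K_t=\{x\in Q:s_j(x)\ge1\text{ for all }j\le t\}.$$

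**The regularizer.** For $v\ge0$, let $D(v)=\max\{v^{2-q},v^2\}$, with $0^0=1$. Let $\phi$ be the even $C^1$ convex function with $\phi(0)=\phi'(0)=0$ and $\phi''(v)=1/D(v)$ for $v>0$. Then $\phi'(v)=v^{q-1}/(q-1)$ on $[0,1]$, and $\phi'\le q^*$ everywhere. Consequently $\phi(v)\le q^*|v|^p$.

**The potential.** Call widths $v\in[0,\kappa^{1/p}]^n$ and weights $\omega\in\mathbb R_+^t$ *admissible* if $\sum_j\omega_j\le100\kappa$. Write $D_v=\operatorname{diag}(D(v_i))$ and define

$$P=D_v^{1/2}\Big(\sum_{j\le t}\frac{\omega_j}{s_j(x)^2}\,g_jg_j^\top\Big)D_v^{1/2},$$

$$G_t(x;v,\omega)=\sum_i\phi(x_i)+16\sum_i\big[\phi(v_i)+\phi'(v_i)(|x_i|-v_i)\big]+\ln\det(I+P)-\sum_j\omega_j.$$

Let $F_t(x)$ be the maximum of $G_t(x;v,\omega)$ over admissible pairs. **The player chooses $z_{t+1}$ to minimize $F_t$ on $K_t$.** Let $\Phi_t$ be this minimum. All extrema exist by compactness.

The next two lemmas are proved in Appendix A.

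**Lemma 4.2.** *If $K_t\ne\emptyset$, then $0\le\Phi_t\le24q^*\kappa$.*

**Lemma 4.3.** *If $K_{t+1}\ne\emptyset$, then $\Phi_{t+1}\ge\Phi_t+1/32$.*

*Proof of Theorem 4.1.* By the two lemmas, $K_t\ne\emptyset$ implies $t\le768q^*\kappa$. Undoing the dilation gives

$$N\big(10\kappa^{1/q-1/p-1/2}\big)\le768q^*\kappa.$$

For $k\ge800q^*$, take $\kappa=k/(800q^*)$. For smaller $k$, use $\rho_k\le2$. The second inequality of the theorem follows from $(q^*)^{1/p-1/q}\le(q^*)^{1/q^*}\le2$. □

## 5 Matching Lower Bounds and the Final Rates

Guzmán and Nemirovski [6] obtain lower bounds by locally smoothing a maximum of affine functions with decreasing offsets. We follow their plan with one change. The smoothed maximum only has to ignore pieces that are revealed *later*, and this one-sided locality can be achieved without a logarithmic loss.

**Theorem 5.1.** *For every norm and compact convex $Q$, we have $E_T\ge LR_T^{1+\nu}/(72\,T^\nu)$.*

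*Proof.* Assume $R_T>0$. Put $m=T+1$ and $\delta=R_T/(4T)$. For a probability vector $\mu\in\mathbb R^m$, extended by zeros, define

$$\pi_l=\sum_{i\le l}2^{i-l-1}\mu_i\quad(l\ge1),\qquad\psi(\mu)=\sum_{l\ge1}\pi_l\ln\pi_l+\sum_ii\mu_i.$$

Thus $\pi$ is the convolution of $\mu$ with a geometric distribution. We need three properties of $\psi$.

*Strong convexity.* We have $\mu_l=2\pi_l-\pi_{l-1}$, with $\pi_0=0$, so $\|\mu-\mu'\|_1\le3\|\pi-\pi'\|_1$. By Pinsker's inequality, $\psi$ is $\frac19$-strongly convex in $\ell_1$.

*Range.* The entropy of $\pi$ exceeds that of the geometric distribution by a number in $[0,\ln m]$. Hence $\max\psi-\min\psi\le\ln m+m-1\le2T$.

*Moving mass to an earlier index lowers $\psi$.* Let $j>k$ and $\mu_j>0$, and put $\mu'=\mu+\mu_j(e_k-e_j)$. Then $\pi'_{l+1}\ge\pi'_l/2>0$ for all $l\ge k$. Termwise convexity of $s\ln s$ gives

$$\psi(\mu)-\psi(\mu')\ge\mu_j\Big(j-k+\sum_{l\ge0}2^{-l-1}\ln\frac{\pi'_{j+l}}{\pi'_{k+l}}\Big)\ge\mu_j(j-k)(1-\ln2)>0.\tag{5.1}$$

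Now take a method $\mathcal A$ with worst-case error $\epsilon$ on the class (1.1). We use it to minimize a 1-Lipschitz convex function $F$. When $\mathcal A$ queries $x_k$, we query $F$ there and obtain an affine minorant $h_k$ with $h_k(x_k)=F(x_k)$. We answer $\mathcal A$ with the value and gradient at $x_k$ of

$$f_k(x)=\frac{L\delta^\nu}9\ \max_{\operatorname{supp}\mu\subseteq\{1,\dots,k\}}\Big\{\sum_{i\le k}\mu_ih_i(x)-\delta\psi(\mu)\Big\}.$$

We output the point $x_m$ that $\mathcal A$ outputs. For the analysis, define $h_m$ and $f=f_m$ in the same way.

For $j>k$ we have $h_j(x_k)\le F(x_k)=h_k(x_k)$. By (5.1), the maximizer defining $f(x_k)$ is supported on $\{1,\dots,k\}$. So $f$ and $f_k$ have the same value and gradient at $x_k$, and $\mathcal A$ has in effect been run on $f$.

By strong convexity, the maximizer $\mu(x)$ satisfies

$$\|\mu(x)-\mu(y)\|_1\le\min\{2,\,9\|x-y\|/\delta\}\le9(\|x-y\|/\delta)^\nu.$$

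Since $\nabla f=\frac{L\delta^\nu}9\sum_i\mu_i\nabla h_i$ and $\|\nabla h_i\|_*\le1$, the function $f$ satisfies (1.1).

Finally, $9f/(L\delta^\nu)$ is at most $F-\delta\min\psi$ everywhere, and at $x_m$ it is at least $F(x_m)-\delta\max\psi$. Therefore

$$F(x_m)-\min_QF\le\frac{9\epsilon}{L\delta^\nu}+2T\delta.$$

This holds for every $F$ and uses $T$ queries, so the right side is at least $R_T$. As $2T\delta=R_T/2$, we get $\epsilon\ge L\delta^\nu R_T/18$, which proves the theorem. □

It remains to estimate $\rho_k$ and $R_T$ for $B_p$ with the $\ell_q$ norm. Both lemmas below are proved in Appendix B.

**Lemma 5.2.** *For $k\le n$, every compact convex $Q\subseteq B_p$ has $\rho_k\le C\Gamma_k$. For $Q=B_p$ and $r\le\Gamma_n$, we have $N(r)\le Cn\ln(e\Gamma_n/r)$.*

**Lemma 5.3.** *For $Q=B_p$, we have $R_T\ge c\Gamma_T$ if $T\le n$, and $R_T\ge c\Gamma_ne^{-CT/n}$ if $T>n$.*

> **Theorem 5.4** (Main). *Let $p,q\in[1,\infty]$ and $\nu\in[0,1]$. Let $Q=B_p\subset\mathbb R^n$, let the norm be $\ell_q$, and let $\Gamma_T$ be as in (1.3). There are universal constants $c,C>0$ such that*
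> $$c\,\frac{L\Gamma_T^{1+\nu}}{T^\nu}\le E_T\le C\,\frac{L\Gamma_T^{1+\nu}}{T^\nu}\qquad(1\le T\le n),$$
> $$c\,\frac{L\Gamma_n^{1+\nu}}{n^\nu}\,e^{-CT/n}\le E_T\le C\,\frac{L\Gamma_n^{1+\nu}}{n^\nu}\,e^{-cT/n}\qquad(T>n).$$

*Proof.* The lower bounds follow from Theorem 5.1 and Lemma 5.3.

For $k\le T\le n$, we have $\alpha\le1$ and $b_k\le(T/k)b_T$, so $\Gamma_k\le(T/k)^{3/2}\Gamma_T$. Lemma 5.2 gives $\bar\rho_T\le C\Gamma_T$, and Theorem 3.2 gives the first upper bound.

For $T>n$, first spend $n$ queries to reach error $\Delta=CL\Gamma_n^{1+\nu}/n^\nu$. Then call $\mathtt{Couple}$ with $r=2^{-j}\Gamma_n$ and $\tau=\min\{1,2^j/n\}$. Its error is

$$\varepsilon\le2^{1-j}L\Gamma_n^{1+\nu}/n^\nu.$$

If $\tau<1$, equality holds here, and $\Delta/(\tau\varepsilon)=O(n)$. In either case, Lemmas 3.1 and 5.2 bound the number of distinct queries by $Cn(1+j)$. Choose the largest affordable $j\ge0$, and skip the call if there is none. □

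For $T\le n$, the upper bound holds on every compact convex subset of $B_p$. On the simplex with the $\ell_1$ norm, the motivating example of [1, Appendix A.1], it improves $L\ln n/T^2$ to $L\ln(en/T)/T^2$. Since (2.1) covers nonsmooth functions, we also obtain $c\Gamma_T\le R_T\le C\Gamma_T$ on $B_p$.

## 6 Beyond $\ell_p$ Balls

We have not proved that the two sides of (1.2) match in every geometry, and we leave this open. They are, however, always related through a quadratic change in the number of queries. The proof is in Appendix C.

**Proposition 6.1.** *For every norm and every compact convex $Q$ of diameter $d_Q$, if $r>4R_T$ then $N(r)\le CT^2\ln(2+d_Q/r)$.*

**Consequence 1: When Acceleration Is Possible.** Let $L=\nu=1$, and take any family of pairs $(Q,\|\cdot\|)$ with diameters at most 1. Then $E_T=o(1/T)$ uniformly over the family if and only if $\rho_T\to0$ uniformly.

Indeed, $\rho_T\to0$ implies $\bar\rho_T\to0$, so Theorem 3.2 applies. Conversely, $TE_T\to0$ forces $R_T\to0$ by Theorem 5.1. Proposition 6.1 then bounds $N(r)$ uniformly for each $r>0$.

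**Consequence 2: Fat-Shattering Does Not Suffice.** Sridharan [18, Section 10.1.2] asked whether the ordinary fat-shattering dimension of the linear class $\{g\mapsto\langle g,u\rangle:u\in Q\}$ determines the nonsmooth oracle complexity. In the general form in which the question is quoted in [3], the answer is no.

Use the $\ell_\infty$ norm, and let $Q$ be the convex hull of the step vectors $\pm(0,\dots,0,1,\dots,1)$. An adversary can bisect the position of the step with cuts $\pm e_i$ of depth $1/2$, so $N(1/2)\ge\lfloor\log_2n\rfloor$. By Proposition 6.1, $R_T\ge1/8$ whenever $T\le c\sqrt{\ln n}$.

On the other hand, for $g_1,\dots,g_m\in B_1$ and independent random signs $\epsilon_t$,

$$\mathbb E\max_{u\in Q}\Big\langle\sum_t\epsilon_tg_t,\,u\Big\rangle\le2\sqrt m.$$

By convexity it suffices to check this for signed coordinate vectors, where it follows from Doob's maximal inequality. If the $g_t$ are shattered with margin $\gamma$, the left side is at least $m\gamma$. So the fat-shattering dimension at margin $\gamma$ is at most $4/\gamma^2$ for every $n$, while the oracle complexity is unbounded.

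# Appendix

## A Missing Proofs of Section 4

Put $w_j=\omega_j/s_j(x)^2$. By the Cauchy–Binet formula, $\det(I+P)$ is a polynomial with nonnegative coefficients in the numbers $D(v_i)$ and $w_j$. Hence $\ln\det(I+P)$ is nondecreasing in each of them and convex in their logarithms. Since $-\ln s_j(x)$ is convex, $G_t$ is convex in $x$ wherever all $s_j(x)>0$.

The derivatives of $\ln\det(I+P)$ with respect to $\ln D(v_i)$ and $\ln w_j$ are

$$\lambda_i=[P(I+P)^{-1}]_{ii},\qquad\sigma_j=w_j\,g_j^\top D_v^{1/2}(I+P)^{-1}D_v^{1/2}g_j.$$

They satisfy $0\le\lambda_i\le\min\{1,P_{ii}\}$ and $\sum_i\lambda_i=\sum_j\sigma_j=:\Lambda$.

We call $\phi(v_i)+\phi'(v_i)(|x_i|-v_i)$ a *tangent term*. It is at most $\phi(x_i)$, and for $v_i>0$ its derivative in $v_i$ is $(|x_i|-v_i)/D(v_i)$.

**Claim A.1.** *Let $x\in K_t$, and let $(v,\omega)$ attain $F_t(x)$. Then:*

*(a) $v_i\ge|x_i|$ for all $i$;*

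*(b) $\sum_j\omega_j\le18\kappa$, and $\sigma_j=\omega_j$ for all $j$;*

*(c) $F_t(x)\le24q^*\kappa$.*

*Proof.* (a) If $v_i<|x_i|$, raising $v_i$ to $|x_i|$ strictly increases the tangent term and does not decrease the determinant.

(b) Put $\hat v_i=\min\{v_i,1\}$, $Y=\sum_i\hat v_i^q$ and $m_i=\sum_jw_jg_{ji}^2$, so that $P_{ii}=D(v_i)m_i$. Since $w_j\le\omega_j$, Hölder's inequality gives

$$\sum_i\hat v_i^{2-q}m_i\le\sum_j\omega_j\|g_j\|_{q^*}^2Y^\theta\le\kappa^{1-\theta}Y^\theta\le\kappa+Y.\tag{A.1}$$

At most $Y$ indices have $v_i>1$. Use $\lambda_i\le1$ for these and $\lambda_i\le P_{ii}$ for the rest. This gives $\Lambda\le\kappa+2Y$.

Suppose $v_i>2|x_i|$. The left derivative of $G_t$ in $v_i$ is nonnegative, and that of $\ln D$ is at most $2/v_i$. Hence $8v_i/D(v_i)\le2\lambda_i/v_i$. Since $v_i^2/D(v_i)=\hat v_i^q$, we have shown

$$v_i>2|x_i|\quad\Longrightarrow\quad\hat v_i^q\le\lambda_i/4<1.\tag{A.2}$$

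Every other index satisfies $\hat v_i^q\le v_i^p\le4|x_i|^p$. Therefore $Y\le4\kappa+\Lambda/4$. Together with $\Lambda\le\kappa+2Y$, this yields $\Lambda\le18\kappa$ and $Y\le8.5\kappa$.

Decreasing a positive weight preserves admissibility, so optimality gives $\sigma_j\ge\omega_j$. Thus $\sum_j\omega_j\le\Lambda\le18\kappa$. The budget $100\kappa$ is therefore slack, and optimality gives $\sigma_j=\omega_j$ whenever $\omega_j>0$. If $\omega_j=0$, both sides vanish.

(c) The first two sums in $G_t$ total at most $17\sum_i\phi(x_i)\le17q^*\kappa$. We have $D(v_i)=\hat v_i^{2-q}\max\{1,v_i^2\}$, so Hadamard's inequality gives

$$\ln\det(I+P)\le\sum_i\ln(1+P_{ii})\le\sum_i\hat v_i^{2-q}m_i+\sum_{v_i>1}2\ln v_i.$$

The first sum on the right is at most $9.5\kappa$ by (A.1). If $v_i>1$, then (A.2) gives $2\ln v_i\le v_i^p\le4|x_i|^p$, so the second is at most $4\kappa$. As $q^*\ge2$, the claim follows. □

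*Proof of Lemma 4.2.* The upper bound is Claim A.1(c). For the lower bound, take $v=0$ and $\omega=0$. □

*Proof of Lemma 4.3.* Fix $x\in K_{t+1}$, and put $z=z_{t+1}$ and $d=x-z$. We show that $F_{t+1}(x)\ge\Phi_t+1/32$.

**Step 1: choose widths and weights at $x$.** Danskin's theorem [2, Proposition B.25] applies to a maximum of jointly continuous convex functions over a compact parameter set. It says that the directional derivative of the maximum is the largest directional derivative among the maximizers. Since $z$ minimizes $F_t$ on $K_t\ni x$, some pair $(v,\omega)$ attains $F_t(z)=\Phi_t$ and has nonnegative directional derivative at $z$ along $d$. Claim A.1 applies to this pair at $z$.

Define

$$v_i'=\max\{v_i,|x_i|\},\qquad\xi_j=\frac{s_j(x)-s_j(z)}{s_j(x)+s_j(z)}\in(-1,1),\qquad\omega_j'=(1+\xi_j)^2\omega_j.$$

Then $\sum_j\omega_j'\le72\kappa$. So $(v',\omega')$ is admissible, with room for one more unit of weight. With $w_j=\omega_j/s_j(z)^2$ and $w_j'=\omega_j'/s_j(x)^2$, direct substitution gives

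$$w_j'=(1-\xi_j)^2w_j,\qquad w_j'\langle g_j,d\rangle^2=4\omega_j\xi_j^2.\tag{A.3}$$

**Step 2: the gain from the old cuts.** Keep the widths $v$ for now. Convexity in $\ln w$ and the identity $\sigma_j=\omega_j$ show that replacing $w$ by $w'$ changes the log-determinant by at least $\sum_j2\omega_j\ln(1-\xi_j)$. The directional derivative of the log-determinant at $z$ along $d$ is

$$-2\sum_j\omega_j\frac{s_j(x)-s_j(z)}{s_j(z)}=-\sum_j\omega_j\frac{4\xi_j}{1-\xi_j}.$$

So, in passing from $(z,\omega)$ to $(x,\omega')$, the change in the last two terms of $G_t$ exceeds their directional derivative by at least $\sum_j\omega_jh(\xi_j)$, where

$$h(\xi)=2\ln(1-\xi)+\frac{4\xi}{1-\xi}-2\xi-\xi^2=2\int_0^\xi\frac{s\,ds}{(1-s)^2}+\xi^2\,\frac{1+\xi}{1-\xi}\ge\frac{\xi^2}4.$$

The tangent terms are convex in $x$, so their change is at least their directional derivative.

By Claim A.1(a), $v_i'\ge\max\{|x_i|,|z_i|\}$. Thus $\phi''\ge1/D(v_i')$ almost everywhere between $z_i$ and $x_i$. The change in $\phi$ therefore exceeds its directional derivative by at least $u_i^2/2$, where $u_i=d_i/\sqrt{D(v_i')}$. If $D(v_i')=0$, then $d_i=0$, and we put $u_i=0$.

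The total directional derivative is nonnegative, and raising $v$ to $v'$ does not decrease $G_t(x;\cdot,\omega')$. Let $P'$ be the matrix associated with $(x,v',\omega')$. By (A.3),

$$G_t(x;v',\omega')\ge\Phi_t+\frac12\|u\|_2^2+\frac14\sum_j\omega_j\xi_j^2\ge\Phi_t+\frac W{16},\qquad W:=u^\top(I+P')u.$$

**Step 3: the gain from the new cut.** If $W\ge1/2$, give the new cut weight 0, and we are done.

Otherwise give it weight 1. This adds $\zeta\zeta^\top$ to $P'$, where $\zeta=D_{v'}^{1/2}g_{t+1}/s_{t+1}(x)$. Since $s_{t+1}(x)=-\langle g_{t+1},d\rangle$, we have $\langle\zeta,u\rangle=-1$. By Cauchy–Schwarz,

$$\zeta^\top(I+P')^{-1}\zeta\ge1/W>2.$$

The log-determinant thus grows by at least $\ln3$, while the new weight costs 1. Hence $F_{t+1}(x)\ge\Phi_t+\ln3-1>\Phi_t+1/32$. □

## B Missing Proofs of Section 5

### B.1 Proof of Lemma 5.2

**The radii for $k\le n$.** We use the scaling and norm-comparison rules from Section 2.2.

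- If $p,q\ge2$, let $s=\min\{p,q\}$. Then $Q\subseteq n^{(1/q-1/p)_+}B_s$, $\|\cdot\|_q\le\|\cdot\|_s$ and $\alpha=1/s$. Apply Lemma 2.2(b).
- If $q<2\le p$, use $Q\subseteq n^{1/2-1/p}B_2$ and $\|\cdot\|_q\le n^{1/q-1/2}\|\cdot\|_2$. Apply Lemma 2.2(b) with $s=2$.
- If $p<2\le q$, use $\|\cdot\|_q\le\|\cdot\|_2$. Apply Theorem 4.1 to the pair $(p,2)$.

Now let $p,q<2$. If $b_k=k$, then $(1/p-1/q)_+\le1/q^*\le1/k$. Hence $\Gamma_k\ge\frac12n^{(1/q-1/p)_+}$, and it suffices to bound $\rho_k$ by the diameter.

Otherwise define $s$ by $s^*=\max\{2,b_k\}$, so that $\max\{p,q\}\le s\le2$ and $s>1$. Theorem 4.1 for $(p,s)$, together with $\|\cdot\|_q\le n^{1/q-1/s}\|\cdot\|_s$, gives

$$\rho_k\le C\,(n/k)^{1/\max\{p,q\}-1/s}\,\Gamma_k.$$

If $s=\max\{p,q\}$, the exponent is zero. If not, then $s^*\ge\ln(en/k)$ and the exponent is at most $1/s^*$, so the extra factor is at most $e$.

**Centroid steps.** The following move is also used in Appendix C. The player keeps an auxiliary convex body $H$ with centroid $o$.

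- If $\operatorname{dist}(o,Q)\le r/2$, it plays a point of $Q$ within $r/2$ of $o$ and receives $a$.
- Otherwise it chooses a unit functional $a$ separating $o$ from $Q$ with margin $r/2$, without playing.

In both cases $\langle a,o-u\rangle\ge r/2$ for all $u$ in the current set $K$. The player replaces $H$ by $\{x\in H:\langle a,o-x\rangle\ge0\}$. By Grünbaum's theorem [4], this multiplies the volume of $H$ by at most $1-1/e$, provided $a$ is not constant on $H$.

**The bound for $r\le\Gamma_n$.** Start from $H=2B_p$. Suppose that $u\in K$ after $t$ centroid steps with functionals $a_1,\dots,a_t$, which are then nonzero. We have $H\supseteq u+Z$, where

$$Z=\{x:|x_i|\le n^{-1/p}\text{ for all }i,\ \ |\langle a_j,x\rangle|\le r/2\text{ for all }j\le t\}.$$

Here $\|a_j\|_2\le n^{(1/q-1/2)_+}=n^{1/p}\Gamma_n$. Put $\eta=n^{-1/p}r/(4\Gamma_n)$. Each of the $n+t$ slabs defining $Z$ has measure at least $0.95$ under $\mathcal N(0,\eta^2I)$.

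By Šidák's inequality [17], the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Therefore

$$\operatorname{vol}Z\ge(2\pi\eta^2)^{n/2}\,0.95^{n+t}\ge\eta^n\,0.95^t.$$

On the other hand, $\operatorname{vol}Z\le(1-1/e)^t\operatorname{vol}(2B_p)\le(1-1/e)^t(Cn^{-1/p})^n$. Comparing the two bounds gives $t\le Cn\ln(e\Gamma_n/r)$. □

### B.2 Proof of Lemma 5.3

We begin with a version of the resisting oracle of Nemirovski and Yudin [14].

**Claim B.1.** *Let $A$ be an $m\times n$ matrix whose rows have dual norm at most 1. If $AQ\supseteq[-r,r]^m$, then $R_T\ge\frac r3\,16^{-\lfloor T/m\rfloor}$.*

*Proof.* Treat the output as query $T+1$. Group the queries into rounds $j=0,\dots,J=\lfloor T/m\rfloor$ of $m$ queries each, padding the last round arbitrarily. Let $o_0=0$ and $d_j=4^{-j}r/2$.

For a query $x$ in round $j$, choose an index $i$ that maximizes $|(Ax-o_j)_i|$ among those not yet used in this round. Let $\epsilon_i\in\{\pm1\}$ be the sign of that entry. At the end of the round, put $o_{j+1}=o_j-d_j\epsilon$. Define

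$$F=\max_{j\le J}F^{(j)},\qquad F^{(j)}(x)=4^{-j}\big(\|Ax-o_{j+1}\|_\infty-d_j/3\big).$$

For a query $x$ in round $j$, the norm $s=\|Ax-o_{j+1}\|_\infty$ is at least $d_j$. It is attained at an index whose sign has been fixed by the time of the answer. For $l>j$ we have $\|o_{l+1}-o_{j+1}\|_\infty\le d_j/3$, so

$$F^{(l)}(x)\le4^{-j-1}(s+d_j/3)\le F^{(j)}(x).$$

Thus $F(x)$ and a subgradient can be reported from the signs chosen so far.

The output has value at least $4^{-J}\cdot2d_J/3=16^{-J}r/3$. The point $o_{J+1}$ lies in $[-r,r]^m$, and $F\le0$ at any of its preimages in $Q$. □

It now suffices to find, for each $T\le n$, such a matrix with $m\ge T/200$ and $r\ge c\Gamma_T$. For $T>n$ we use the matrix built for $T=n$.

**The case $q\ge2$.** Here $b_T\le2$. Take $T$ disjoint blocks of $s$ coordinates, with $s=1$ if $p\le q$ and $s=\lfloor n/T\rfloor$ otherwise. Let the rows be the block indicators multiplied by $s^{-1/q^*}$. Vectors supported on the blocks with entries at most $(sT)^{-1/p}$ in absolute value lie in $B_p$. So we may take $r=s^{1/q}(sT)^{-1/p}\ge c\Gamma_T$.

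**The case $q<2$.** We use a standard fact. If $h=1$ or $h\le M/100$, there are $v_1,\dots,v_M\in\{\pm1\}^h$ such that

$$\frac1M\sum_j|\langle v_j,\lambda\rangle|\ge\frac14\|\lambda\|_2\qquad\text{for all }\lambda\in\mathbb R^h.\tag{B.1}$$

This is trivial for $h=1$. Otherwise choose the $v_j$ uniformly at random. For unit $\lambda$, the left side has mean at least $1/\sqrt2$ by Khintchine's inequality. By symmetrization and contraction [9], its expected largest deviation over the unit sphere is at most $4\sqrt{h/M}\le0.4$.

Let $\beta=\lfloor b_T\rfloor\ge1$, so that $2^{\beta-1}\le n/T$. Put $h=\max\{1,\lfloor T/(100\beta)\rfloor\}$ and $m=\beta h$, so that $T/200\le m\le T$. Take $M=T$ if $p\le q$, and $M=\lfloor n/2^{\beta-1}\rfloor\ge T$ otherwise.

Let $A_0$ have the $M2^{\beta-1}\le n$ columns

$$(v_j,\pm v_j,\dots,\pm v_j)\in(\mathbb R^h)^\beta,$$

over all $j$ and all choices of signs, padded with zero columns. Write $\lambda=(\lambda^1,\dots,\lambda^\beta)$. For each $j$, one of these columns has inner product $\pm\sum_l|\langle v_j,\lambda^l\rangle|$ with $\lambda$. By the power-mean inequality and (B.1),

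$$\|A_0^\top\lambda\|_{p^*}\ge\frac{M^{1/p^*}}4\sum_l\|\lambda^l\|_2\ge\frac{M^{1/p^*}}{4\sqrt h}\|\lambda\|_1.$$

Comparing support functions, $A_0B_p$ contains the cube of radius $M^{1/p^*}/(4\sqrt h)$. Dividing $A_0$ by its row norm $(M2^{\beta-1})^{1/q^*}$ gives

$$r\ge\tfrac14\,M^{1/q-1/p}\,2^{-\beta/q^*}\sqrt{\beta/T}.$$

If $p\le q$, this is at least $c\Gamma_T$, because $\beta\le q^*$. If $p>q$, then $M\ge n/2^\beta$, so $r\ge\frac14n^{1/q-1/p}2^{-\beta/p^*}\sqrt{\beta/T}$. This is at least $c\Gamma_T$, because $\beta\le p^*$. □

## C Missing Proof of Section 6

*Proof of Proposition 6.1.* Take a $T$-query method for 1-Lipschitz convex functions with error below $r/4$. The player simulates it in stages $k=1,\dots,T+1$, and stops as soon as $K$ is empty. Let $x_k$ be the method's $k$-th query, with $x_{T+1}$ its output.

In stage $k$, take an affine subspace $X_k$ that contains $x_1,\dots,x_k$ and has dimension between 1 and $k$. Start from $H=\{x\in X_k:\operatorname{dist}(x,Q)\le r/2\}$, which has diameter at most $d_Q+r$. Make centroid steps (Appendix B.1) as long as $\operatorname{dist}(K,X_k)<r/4$.

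While this condition holds, $H$ contains a ball of radius $r/4$ in $X_k$, since no point within $r/2$ of $K$ has been removed. A functional that is constant on $X_k$ ends the stage at once. By Grünbaum's theorem, the stage therefore lasts at most $Ck\ln(2+d_Q/r)$ steps.

If $K$ is still nonempty at the end of the stage, separation gives a 1-Lipschitz affine function $h_k$ that vanishes on $X_k$ and is at most $-r/4$ on $K$. Answer the query $x_k$ according to $\max_{j\le k}h_j$.

Suppose $K$ survives all the stages, and let $F=\max_{j\le T+1}h_j$. For $j\ge k$ we have $h_j(x_k)=0$, so all answers are valid for $F$. But $F(x_{T+1})\ge0$, while $F\le-r/4$ on $K\subseteq Q$. This contradicts the method's guarantee. Hence $K$ becomes empty within $CT^2\ln(2+d_Q/r)$ rounds. □

# References

[1] Z. Allen-Zhu and L. Orecchia. Linear coupling: An ultimate unification of gradient and mirror descent. In *ITCS*, 2017. arXiv:1407.1537.

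[2] D. Bertsekas. *Nonlinear Programming*, second edition. Athena Scientific, 1999.

[3] B. Bullins, C. Guzmán, D. Martínez-Rubio, and M. Molina. The first-order oracle complexity of Lipschitz convex optimization in nondual settings. arXiv:2609.20687, 2026.

[4] B. Grünbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific Journal of Mathematics*, 10, 1960.

[5] C. Guzmán. Open problem: The oracle complexity of smooth convex optimization in nonstandard settings. In *COLT*, 2015.

[6] C. Guzmán and A. Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. *Journal of Complexity*, 31, 2015.

[7] D. Kim and J. Fessler. Optimized first-order methods for smooth convex minimization. *Mathematical Programming*, 159, 2016.

[8] G. Lan. Bundle-level type methods uniformly optimal for smooth and nonsmooth convex optimization. *Mathematical Programming*, 149, 2015.

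[9] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[10] Y. T. Lee and A. Sidford. Path finding methods for linear programming. In *FOCS*, 2014.

[11] T. Loginov, A. Gasnikov, Y. Dorn, A. Shestakov, N. Tupitsa, O. Osmanov, and D. Dvinskikh. The complexity of convex optimization with mismatched geometry. arXiv:2609.32910, 2026.

[12] D. Martínez-Rubio, B. Bullins, C. Guzmán, and M. Molina. Near-optimal acceleration for smooth $\ell_p/\ell_q$ nondual convex first-order oracle optimization. arXiv:2609.21880, 2026.

[13] D. Martínez-Rubio and C. Guzmán. Stable movement for nondual Lipschitz convex optimization: Efficiency and nearly optimal oracle rates. arXiv:2609.20701, 2026.

[14] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[15] Y. Nesterov. Smooth minimization of non-smooth functions. *Mathematical Programming*, 103, 2005.

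[16] Y. Ouyang. An $O(1/T^3)$ algorithm for minimizing convex quadratic functions over the $L_1$ ball. arXiv:2609.10314, 2026.

[17] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *Journal of the American Statistical Association*, 62, 1967.

[18] K. Sridharan. *Learning from an Optimization Viewpoint*. PhD thesis, 2012. arXiv:1204.4145.

[19] S. Tarasov, L. Khachiyan, and I. Erlikh. The method of inscribed ellipsoids. *Soviet Mathematics Doklady*, 37, 1988.

[20] P. Vaidya. A new algorithm for minimizing convex functions over convex sets. *Mathematical Programming*, 73, 1996.
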